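\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\bC{{\mathbf C}}
\def\bP{{\mathbf P}}
\def\bZ{{\mathbf Z}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\tX{\widetilde X}
\def\tY{\widetilde Y}
\def\dd{{\rm d}}
\def\rd{\partial}
\def\Gr{{\rm Gr}}
\def\cl{{\rm cl}}
\def\dv{{\rm div}\,}
\def\msum{\hbox{$\sum$}}
\def\mopl{\hbox{$\bigoplus$}}
\def\mwedge{\hbox{$\bigwedge$}}

\begin{document}
\title[Rational integrals and ordinary double points]
{Rational integrals for hypersurfaces\\
with ordinary double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of two theorems of Dimca, Saito and Wotzlaw on
the complement of a projective hypersurface with ordinary double
points. One says that the Hodge and pole order filtrations differ.
The other expresses the graded quotients of the Hodge filtration by
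the Jacobian ideal and the symbolic powers of the ideal of the
singular points. We deduce both from an explicit isomorphism involving
only the symbolic square, without mixed Hodge modules or Brieskorn
modules. The argument also removes the hypothesis on the position of
the singular points from the main formula, as conjectured by Dimca and
Saito.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $Y=\{f=0\}$ be a hypersurface of degree $d\ge2$ in $X=\bP^n$,
$n\ge2$, with complement $U$. We assume throughout that the singular
locus $\Sigma$ of $Y$ consists of ordinary double points, and put
$m=[n/2]$. The group $H^n(U,\bC)$ carries the Hodge filtration $F$ and
the pole order filtration $P$. One has $F\subset P$ by [4], with
equality for smooth $Y$ by Griffiths [13]. Dimca, Saito and
Wotzlaw [9] proved two theorems about the singular case, and our aim
is to derive both from one elementary calculation. We obtain the first
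in the following form.

\medskip\noindent
{\bf Theorem~1.} {\it
If $\Sigma\ne\emptyset$ and $1+(n+1)/d\le p\le n-m$, then
$F^p\ne P^p$ on $H^n(U,\bC)$.}

\medskip
This contains [9], Thm.~1, where $d$ is $3$ or $4$ and $Y$ is a
general singular hypersurface, so that it has exactly one ordinary
double point. The case $n=3$ is due to Dimca and Sticlaru [10]. The
general statement can also be extracted from the comparison of the
Steenbrink and pole order spectra by Dimca and Saito ([8], Cor.~1), so
only the proof is new here.

Write $R=\bC[x_0,\dots,x_n]$, $f_j=\rd f/\rd x_j$ and
$J=(f_0,\dots,f_n)$. A lower index on a graded module indicates the
degree. Let $\cI\subset\cO_X$ be the reduced ideal of $\Sigma$, with
$\cI^i=\cO_X$ for $i\le0$, and put
$$
I^{(i)}=\mopl_k\,\Gamma(X,\cI^i(k))\subset R,\qquad I=I^{(1)}.
$$
Thus $I^{(i)}_k$ is the kernel of the evaluation map
$$
\beta^{(i)}_k:R_k\to\mopl_{y\in\Sigma}\,\cO_{X,y}/\fm_y^i,
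\leqno(0.1)
$$
where $\fm_y$ is the maximal ideal, and $\cO_X(1)$ is trivialized by
a linear form with no zero on $\Sigma$. The second theorem is

\medskip\noindent
{\bf Theorem~2.} {\it
Let $q=n-p>m$ and $r=(q+1)d-n-1$. There is a canonical isomorphism
$$
\Gr_F^pH^n(U,\bC)=(I^{(q-m+1)}/I^{(q-m)}J)_r.
\leqno(0.2)
$$
It induces an isomorphism
$$
\Gr_F^pH^n(U,\bC)=
\bigl(I^{(q-m+2)}/(I^{(q-m+2)}\cap I^{(q-m)}J)\bigr)_r
\leqno(0.3)
$$
under condition $(A)$ below, and condition $(B)$ implies $(A)$.
\begin{itemize}
\item[$(A)$] The maps $\beta^{(q-m+1)}_{qd-n}$ and
$\beta^{(q-m)}_{qd-n-1}$ are surjective.
\item[$(B)$] The points of $\Sigma$ have linearly independent images
under the Veronese map of degree $e=m(d-1)-p$, that is,
$\beta^{(1)}_e$ is surjective.
\end{itemize}}

\medskip
In [9], Thm.~2, both isomorphisms are obtained under $(A)$. The
validity of (0.2) with no such hypothesis is Conjecture~2 of [8],
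whose case $q\le m$ is [9], Thm.~2.2. By verifying $(B)$, Dimca [6]
and Dimca and Saito [8] proved it unless $n$ is odd and
$m<q<m+[d/2]$. To our knowledge this last range has remained open.
Wotzlaw's original conjecture ([9], Conj.~1) has ordinary powers of
$I$ in place of the $I^{(i)}$, and we do not settle it.

The proofs in [9] start from Saito's calculation of the Hodge
filtration of the mixed Hodge module $\cO_X(*Y)$ and from a vanishing
theorem in [7]. For the first theorem they continue with limit mixed
Hodge structures, a calculation for a special polynomial, and a
genericity argument. For the second they use Brieskorn modules and a
comparison of two connecting morphisms. The later treatments of (0.2)
that we know ([6], [8], and [14], Prop.~2.3) rely on that proof.

We observe instead that the order of vanishing imposed on the
numerator of a rational form may be chosen freely within a certain
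range, see (1.4). Order one describes $F^{p+1}$, and shows that
$\Sigma$ imposes independent conditions in the degrees we need. For
order two, the exact forms differ from the elements of $IJ$ by a
single number at each singular point, namely a trace. Subtracting this
trace gives an explicit isomorphism
$$
(I^{(2)}/IJ)_r\buildrel\sim\over\longrightarrow\Gr_F^pH^n(U,\bC)
\qquad(q>m),
$$
see (2.5). Theorem~1 then follows from the Cayley--Bacharach theorem,
and Theorem~2 from the Koszul relations among the $f_j$. From Hodge
theory we use only Deligne's description of $F$ by logarithmic forms.

Section~1 compares the various orders of vanishing, and Section~2
constructs the above isomorphism. Theorems~1 and 2 are deduced from it
in Sections~3 and 4.

\bigskip\bigskip
\centerline{\bf 1. Hodge filtration and order of vanishing}

\bigskip\noindent
{\bf 1.1.~Notation.}
Sheaves are taken in the analytic topology, and GAGA is used freely.
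Fix $p\in\bZ$, and put $q=n-p$ and $c_0=2q+2-n$. For $c\in\bZ$ define
$$
K_c^j=\cI^{c-n+j}\,\Omega_X^j((j-p+1)Y)\quad(j\ge p),\qquad
K_c^j=0\quad(j<p).
$$
These form a complex $K_c$. Indeed, a local equation $h$ of $Y$ lies
in $\cI^2$, and
$$
\dd(\alpha/h^k)=(h\,\dd\alpha-k\,\dd h\wedge\alpha)/h^{k+1}.
\leqno(1.1.1)
$$
Restriction to $U$ maps the hypercohomology $H^j(X,K_c)$ to
$H^j(U,\bC)$. For $c=0$ the image is $P^pH^j(U,\bC)$ by definition.

\medskip\noindent
{\bf 1.2.~Lemma.} {\it
Restriction to $U$ identifies $H^j(X,K_{c_0})$ with $F^pH^j(U,\bC)$
for every $j$.}

\medskip\noindent
{\it Proof.}
Let $\pi:\tX\to X$ be the blow-up of $\Sigma$, with exceptional
divisor $E$. The strict transform $\tY$ is smooth and transversal to
$E$, and $\pi^*Y=\tY+2E$. By Deligne ([3], 3.2.13), restriction to $U$
gives
$$
H^j\bigl(\tX,\Omega_{\tX}^{\ge p}(\log(\tY+E))\bigr)
\buildrel\sim\over\longrightarrow F^pH^j(U,\bC).
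$$
The complex on the left is contained in the complex $L_p$ with terms
$$
L_p^j=\Omega_{\tX}^j(\log E)((j-p+1)\tY)\quad(j\ge p).
$$
This inclusion is a quasi-isomorphism by the usual reduction of poles
([2], [13]). In detail, let $t$ be a local equation of $\tY$. The
differential of $L_p/L_{p+1}$ sends $\alpha/t^k$ to
$-k\,\dd t\wedge\alpha/t^{k+1}$, where $k\ge1$, and $\dd t$ is part
of a local basis of $\Omega^1_{\tX}(\log E)$. So the only cohomology
sheaf of $L_p/L_{p+1}$ is $\Omega^p_{\tX}(\log(\tY+E))$ in degree $p$,
and decreasing induction on $p$ applies.

In a chart $z_1=s$, $z_i=su_i$ of the blow-up, we have
$\dd z_1/s=\dd s/s$ and $\dd z_i/s=\dd u_i+u_i\,\dd s/s$. Hence
$\Omega^1_{\tX}(\log E)=(\pi^*\Omega_X^1)(E)$. With $k=j-p+1\ge1$ this
gives
$$
L_p^j=\pi^*\bigl(\Omega_X^j(kY)\bigr)(-bE),\qquad
b=2k-j=c_0-n+j.
$$
For $b>-n$, which is the case here, $\pi_*\cO_{\tX}(-bE)=\cI^b$ and
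the higher direct images vanish (see e.g.\ [15], Lemma~4.3.16). So
$\pi_*L_p=K_{c_0}$ and $H^j(\tX,L_p)=H^j(X,K_{c_0})$.

\medskip\noindent
{\bf 1.3.~Lemma.} {\it
The complex $K_c/K_{c+1}$ is exact for $1\le c<c_0$.}

\medskip\noindent
{\it Proof.}
The complex is supported on $\Sigma$. Near a point of $\Sigma$, choose
coordinates in which $Y$ is defined by $h=\sum_{i=1}^nz_i^2$, and give
$z_i$ and $\dd z_i$ weight $1$. The stalk in degree $j\ge p$ is then
the space of forms $\alpha/h^k$ which are homogeneous of weight
$$
w=c-c_0<0,
$$
where $k=j-p+1$ and $\alpha$ is a polynomial $j$-form. (The
coefficients of $\alpha$ have degree $c-n+j$.)

We use two facts. First, the Koszul complex of $z_1,\dots,z_n$ shows
that a homogeneous polynomial form killed by $\dd h\wedge$ lies in the
image of $\dd h\wedge$, unless it is a nonzero constant $n$-form.
Second, for $\Delta=\sum_i\rd^2/\rd z_i^2$ and a vector field $v$ with
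linear coefficients,
$$
\Delta h=2n,\qquad\Delta(v(h))=4\,\dv v.
\leqno(1.3.1)
$$

Let $\eta=\alpha/h^k$ be closed. We claim that there are homogeneous
polynomial forms $\sigma,\tau$ with
$$
\alpha=\dd h\wedge\sigma+h\tau.
\leqno(1.3.2)
$$
For $j=n$ this holds because $c\ge1$. Let $j<n$. We have
$h\,\dd\alpha=k\,\dd h\wedge\alpha$, and so $\dd h\wedge\dd\alpha=0$.
Suppose $\dd\alpha$ is a nonzero constant $n$-form. Then
$\alpha=\iota_v(\dd z_1\wedge\dots\wedge\dd z_n)$ with $v$ linear,
$\dv v\ne0$ and $h\,\dv v=k\,v(h)$. Applying $\Delta$ gives $n=2k$,
that is, $w=0$, a contradiction. Therefore
$\dd\alpha=k\,\dd h\wedge\tau$ for some $\tau$. Then
$\dd h\wedge(\alpha-h\tau)=0$, and (1.3.2) follows.

If $k=1$, then $\alpha$ has weight $w+2<2$, and (1.3.2) forces
$\alpha=0$. If $k\ge2$, then by (1.1.1) and (1.3.2) the closed form
$$
\eta'=\eta+(k-1)^{-1}\,\dd(\sigma/h^{k-1})
$$
has a pole of order at most $k-1$. Cartan's formula for
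$\theta=\sum_iz_i\,\rd/\rd z_i$ gives
$w\eta'=\dd(\iota_\theta\eta')$. Both $\sigma/h^{k-1}$ and
$\iota_\theta\eta'$ have weight $w$ and pole order at most $k-1$, so
they belong to the term of degree $j-1$. Thus $\eta$ is a coboundary.

\medskip
The two lemmas together give the following.

\medskip\noindent
{\bf 1.4.~Corollary.} {\it
For $1\le c\le c_0$, restriction to $U$ identifies $H^j(X,K_c)$ with
$F^pH^j(U,\bC)$. In particular, this holds for $c=1$ if $q\ge m$, and
for $c=2$ if $q>m$.}

\medskip\noindent
{\bf 1.5.~Remark.}
Working with rational forms on the blow-up of the double points is an
old idea, see for instance [17], [18]. Exactness in the last two
degrees in (1.3) is [9], Lemma~4.2, where it is proved with Brieskorn
modules. A related local calculation for weighted homogeneous
singularities is in [5].

\bigskip\bigskip
\centerline{\bf 2. Rational integrals and the symbolic square}

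\bigskip\noindent
{\bf 2.1.~Notation.}
Let $\omega=\dd x_0\wedge\dots\wedge\dd x_n$,
$\xi=\frac1d\sum_jx_j\,\rd/\rd x_j$, and $r=(q+1)d-n-1$. The global
sections of $K_c^n\cong\cI^c(r)$ are the forms
$g\,\iota_\xi\omega/f^{q+1}$ with $g\in I^{(c)}_r$. We denote the
class of such a form by $\cl(g)\in H^n(U,\bC)$. The degree of $g$
determines $q$, and $\cl(uf)=\cl(u)$ for $u\in R_{r-d}$.

Suppose $H^s(X,K_c^j)=0$ for all $s>0$ and $j<n$. Then the
hypercohomology spectral sequence gives
$$
H^n(X,K_c)=\Gamma(X,K_c^n)/\dd\,\Gamma(X,K_c^{n-1}),\quad
H^{n+1}(X,K_c)=H^1(X,K_c^n).
\leqno(2.1.1)
$$
Recall also Bott's theorem [1] that $H^s(X,\Omega_X^j(k))=0$ for
$s,k>0$.

We say that $\Sigma$ is {\it independent in degree} $k$ if
$\beta_k^{(1)}$ is surjective. It is then independent in all higher
degrees, as one sees by multiplying by a linear form with no zero on
$\Sigma$. Put $k_0=(m+1)d-n-1\ge0$.

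\medskip\noindent
{\bf 2.2.~Proposition.} {\it
{\rm(i)} If $q\ge m$, then $F^pH^n(U,\bC)=\cl(I_r)$.

\noindent
{\rm(ii)} If $k\ge k_0$, then $\Sigma$ is independent in degree $k$,
and $H^s(X,\cI(k))=0$ for $s>0$.}

\medskip\noindent
{\it Proof.}
Take $c=1$ in (1.4). The ideal $\cI$ occurs only in the last term of
$K_1$, so (2.1.1) applies by Bott's theorem. This gives (i). For $q=m$
it also gives $H^1(X,\cI(k_0))=F^pH^{n+1}(U,\bC)$, which vanishes
because $U$ is affine. Now (ii) follows from the exact sequences
$0\to\cI(k)\to\cO_X(k)\to\cO_\Sigma(k)\to0$.

\medskip
Assertion (ii) is known, see [16], Cor.~H, and sharper bounds are in
[6], [8]. From now on assume $q>m$. Then $2q>n$ and $r-d\ge k_0$. Let
$V$ be the space of vector fields $a=\sum_{j=0}^na_j\,\rd/\rd x_j$
with all $a_j\in I_{r-d+1}$, and put
$$
D(a)=a(f)-q^{-1}f\,\dv a\in I^{(2)}_r\qquad(a\in V).
$$

\medskip\noindent
{\bf 2.3.~Proposition.} {\it
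The map $\cl$ induces an isomorphism}
$$
I^{(2)}_r/(D(V)+fI_{r-d})\buildrel\sim\over\longrightarrow
\Gr_F^pH^n(U,\bC).
$$

\medskip\noindent
{\it Proof.}
Take $c=2$ in (1.4). The Euler sequence for
$\Omega_X^{n-1}(qY)\cong T_X(r-d)$ is locally split, so it remains
exact after multiplication by $\cI$:
$$
0\to\cI(r-d)\to\cI(r-d+1)^{n+1}\to K_2^{n-1}\to0.
$$
Here the last map is $a\mapsto\iota_\xi\iota_a\omega/f^q$. By
(2.2)(ii), the sheaf $K_2^{n-1}$ has no higher cohomology, and its
global sections come from $V$. The terms $K_2^j$ with $j<n-1$ are
covered by Bott's theorem, so (2.1.1) applies. Since
$\iota_a\omega/f^q$ is homogeneous of degree $0$, Cartan's formula
gives
$$
\dd(\iota_\xi\iota_a\omega/f^q)=-\iota_\xi\,\dd(\iota_a\omega/f^q)
=q\,D(a)\,\iota_\xi\omega/f^{q+1}.
$$
Hence $\cl$ identifies $I^{(2)}_r/D(V)$ with $F^pH^n(U,\bC)$. Finally,
(2.2)(i) for $q-1$ says that
$F^{p+1}H^n(U,\bC)=\cl(I_{r-d})=\cl(fI_{r-d})$.

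\medskip\noindent
{\bf 2.4.~Trace.}
Let $g\in I^{(2)}_r$ and $y\in\Sigma$. The second order terms of $g$
and $f$ at $y$ are quadratic forms on $T_yX$, with values in the
fibers of $\cO_X(r)$ and $\cO_X(d)$, and that of $f$ is nondegenerate.
Half the trace of the first form with respect to the second is an
element of the fiber of $\cO_X(r-d)$ at $y$. By (2.2)(ii) the sum of
these fibers over $\Sigma$ is $(R/I)_{r-d}$. So we get a canonical
linear map
$$
\lambda:I^{(2)}_r\to(R/I)_{r-d},
$$
which vanishes on $I^{(3)}_r$. For $u\in R_{r-d}$ and $a\in V$ we have
$$
\lambda(uf)=\tfrac n2\,u,\qquad\lambda(a(f))=\dv a\qquad
\hbox{in }(R/I)_{r-d}.
\leqno(2.4.1)
$$

To check this at $y$, choose linear coordinates with
$y=(1:0:\dots:0)$ and $f(1,z)\equiv\sum_iz_i^2$ mod $\fm_y^3$. Then
$\lambda(g)(y)=\frac14\Delta g(1,z)|_{z=0}$. We have
$a_0f_0\in\fm_y^3$. Moreover $(\rd a_0/\rd x_0)(y)=0$, since $a_0$
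vanishes on the $x_0$-axis. So $a_0$ contributes to neither side, and
(2.4.1) is (1.3.1), with $v$ the linear part of
$\sum_{j\ge1}a_j(1,z)\,\rd/\rd z_j$.

\medskip\noindent
{\bf 2.5.~Theorem.} {\it
For $q>m$, the rule $g\mapsto\cl(g-q^{-1}\lambda(g)f)$ defines an
isomorphism}
$$
\Phi:(I^{(2)}/IJ)_r\buildrel\sim\over\longrightarrow
\Gr_F^pH^n(U,\bC).
$$

\medskip\noindent
{\it Proof.}
The formula $T(g)=g-q^{-1}\lambda(g)f$ defines an endomorphism of
$I^{(2)}_r/fI_{r-d}$. By (2.4.1) it acts on the subspace
$fR_{r-d}/fI_{r-d}$ as the nonzero scalar $1-n/(2q)$, and it is the
identity modulo this subspace. So $T$ is bijective. Again by (2.4.1),
$$
T(a(f))=D(a)\qquad(a\in V).
$$
The elements $a(f)$ make up $(IJ)_r$, which contains $fI_{r-d}$
because $f\in J$. The assertion now follows from (2.3).

\medskip\noindent
{\bf 2.6.~Remark.}
The similar module $I^2/IJ$ is the target of a duality pairing on
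$I/J$, see Eisenbud and Ulrich [12] and Kim and Tenie [14], Sect.~3.
That duality is not used here.

\bigskip\bigskip
\centerline{\bf 3. Proof of Theorem~1}

\bigskip\noindent
{\bf 3.1.~Cayley--Bacharach theorem.}
We need the following case of this classical result ([11], Thm.~CB7).
Let $Z\subset\bP^n$ be a finite scheme defined by $n$ forms of degree
$d-1$, and let $y$ be a reduced point of $Z$. If a form of degree at
most $n(d-1)-n-1$ vanishes on the subscheme $Z\setminus\{y\}$, then it
vanishes at $y$.

\medskip\noindent
{\bf 3.2.~Proof of Theorem~1.}
After shifting $p$ by one, we have to show $F^{p+1}\ne P^{p+1}$ when
$pd\ge n+1$ and $q=n-p>m$. Fix $y\in\Sigma$. By (2.2)(ii) there is
$u\in R_{r-d}$ vanishing on $\Sigma\setminus\{y\}$ but not at $y$. The
class $\cl(u)$ lies in $P^{p+1}$. Suppose that it lies in $F^{p+1}$.
Then
$$
\Phi(uf)=\bigl(1-\tfrac n{2q}\bigr)\,\cl(u)=0\quad\hbox{in }
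\Gr_F^pH^n(U,\bC),
$$
and (2.5) gives $uf=\sum_ja_jf_j$ with $a_j\in I_{r-d+1}$.

We may assume that the hyperplane $x_0=0$ avoids $\Sigma$ and is
transversal to $Y$. The scheme $Z=\{f_1=\dots=f_n=0\}$ does not meet
this hyperplane, and so it is finite. It is reduced at the points of
$\Sigma$, where the Hessian is nondegenerate, and $f_0$ is invertible
at its other points. Put $s=x_0u/d-a_0$. Euler's relation gives
$$
sf_0\in(f_1,\dots,f_n).
$$
Hence $s$ vanishes on the subscheme $Z\setminus\Sigma$. By the choice
of $u$, it also vanishes on $\Sigma\setminus\{y\}$, and $s(y)\ne0$.
This contradicts (3.1), because
$$
\deg s=qd-n=n(d-1)-pd\le n(d-1)-n-1.
$$
Thus $\cl(u)\notin F^{p+1}$, and Theorem~1 is proved.

\bigskip\bigskip
\centerline{\bf 4. Proof of Theorem~2}

\bigskip\noindent
{\bf 4.1.~Leading terms.}
Assume that $x_0$ has no zero on $\Sigma$, and use it to trivialize
$\cO_X(1)$. For $b\ge0$ put
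$G^b=\mopl_{y\in\Sigma}\,\fm_y^b/\fm_y^{b+1}$, and let
$$
\gamma_k^{(b)}:I^{(b)}_k\to G^b
$$
be the natural map. Its kernel is $I_k^{(b+1)}$. At each $y\in\Sigma$,
the ring $\mopl_b\,\fm_y^b/\fm_y^{b+1}$ is the polynomial ring in the
linear terms of $f_1,\dots,f_n$. As in [9], 2.6--7, if $\Sigma$ is
independent in degree $l$, then
$$
\hbox{$\gamma_k^{(b)}$ and $\beta_k^{(b+1)}$ are surjective for
$k\ge l+b(d-1)$.}
\leqno(4.1.1)
$$
Indeed, take $u\in R_{k-b(d-1)}$ vanishing on $\Sigma\setminus\{y\}$
but not at $y$. Its products with the monomials of degree $b$ in
$f_1,\dots,f_n$ are mapped to a basis of the summand
$\fm_y^b/\fm_y^{b+1}$ of $G^b$. So $\gamma_k^{(b)}$ is surjective. The
same holds for $\gamma_k^{(0)},\dots,\gamma_k^{(b-1)}$, and hence for
$\beta_k^{(b+1)}$.

\medskip\noindent
{\bf 4.2.~Lemma.} {\it
For $2\le c\le q-m$, inclusion induces an isomorphism}
$$
(I^{(c+1)}/I^{(c)}J)_r\buildrel\sim\over\longrightarrow
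(I^{(c)}/I^{(c-1)}J)_r.
$$

\medskip\noindent
{\it Proof.}
Put $W=\bC^{n+1}$. Let $M_c$ be the following part of the Koszul
complex of $f_0,\dots,f_n$, placed in homological degrees $2,1,0$:
$$
\mwedge^2W\otimes I^{(c-2)}_{r-2(d-1)}\to
W\otimes I^{(c-1)}_{r-(d-1)}\to I^{(c)}_r.
$$
The map in question is $H_0(M_{c+1})\to H_0(M_c)$, so it suffices to
show that $H_0$ and $H_1$ of $M_c/M_{c+1}$ vanish. Since
$r-c(d-1)\ge r-(q-m)d=k_0$, we see from (2.2)(ii) and (4.1.1) that
this quotient is
$$
\mwedge^2W\otimes G^{c-2}\to W\otimes G^{c-1}\to G^c.
$$
We work at one point of $\Sigma$, and write $\bar f_j$ for the linear
term of $f_j$. The last map is onto because
$\bar f_1,\dots,\bar f_n$ are the variables of the polynomial ring.
Consider a relation $\sum_{j=0}^na_j\bar f_j=0$ with coefficients of
degree $c-1\ge1$. Then $a_0\in(\bar f_1,\dots,\bar f_n)$, so we can
make $a_0=0$ by subtracting Koszul relations. What remains is a
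relation among the variables, and is therefore a Koszul relation.

\medskip\noindent
{\bf 4.3.~Proof of Theorem~2.}
Put $i=q-m+1\ge2$. By (4.2) and (2.5), inclusion and $\Phi$ give
$$
(I^{(i)}/I^{(i-1)}J)_r\buildrel\sim\over\longrightarrow
(I^{(2)}/IJ)_r\buildrel\sim\over\longrightarrow\Gr_F^pH^n(U,\bC).
$$
This is (0.2).

Assume $(A)$. Since $\beta^{(i)}_{qd-n}$ is surjective, so is
$\gamma^{(i-1)}_{qd-n}$. Multiplying by the $f_j$, and noting that
$qd-n+d-1=r$, we find that $(I^{(i-1)}J)_r$ maps onto $G^i$. Thus
$$
I^{(i)}_r=I^{(i+1)}_r+(I^{(i-1)}J)_r,
$$
and (0.3) follows from (0.2).

Finally, we have $e+(i-1)(d-1)=qd-n$, and hence
$e+(i-2)(d-1)\le qd-n-1$. So $(B)$ implies $(A)$ by (4.1.1) with
$l=e$ and $b=i-1,\,i-2$. Theorem~2 is proved.

\medskip\noindent
{\bf 4.4.~Remarks.}
(i) The trace $\lambda$ vanishes on $I^{(q-m+2)}_r\subset I^{(3)}_r$.
So (0.3) sends $g$ to the class of the rational form
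$g\,\iota_\xi\omega/f^{q+1}$ itself. Under $(A)$ this property
determines both isomorphisms of Theorem~2, which therefore agree with
those of [9], 4.3. For $q\ge m+2$ the trace term disappears from (0.2)
as well.

\smallskip
(ii) For a Kummer quartic surface and $q=2$, condition $(A)$ fails.
Nevertheless the dimensions reported in [9], 4.7(ii) are
$\dim I^{(2)}_8=101$ and $\dim\,(IJ)_8=100$, and their difference is
$\dim\Gr_F^1H^3(U,\bC)=1$. Theorem~2 explains this equality.

\end{document}
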